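\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tT}{\tilde T}
\newcommand{\ba}{\mathbf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\medskip\noindent{\bf #1} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Exponential growth of the leading coefficients of Kazhdan--Lusztig polynomials on a fixed Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a single Coxeter group the leading coefficient $\mu(x,y)$ can grow exponentially with the length of $y$, while $x$ stays fixed. This happens for almost all Coxeter groups in a wide range of random models. It happens for every irreducible right-angled group that is not a free product of finite groups, and there it already happens inside one left cell. We also give an exact formula for a family of values of $\mu$ in terms of Lusztig's asymptotic ring. For the cocompact hyperbolic reflection group $[5,3,4]$ it yields the Fibonacci numbers.
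\end{abstract}

\section*{}
The leading coefficients $\mu(x,y)$ of the Kazhdan--Lusztig polynomials of a Coxeter group $W$ determine its cells, its cell representations and, recursively, the polynomials themselves (see [KL]). A basic question is how large they can be.

McLarnan and Warrington found values greater than 1 for symmetric groups (see [MW]). Scott and Xi found the value $n+2$ in type $\tilde A_n$, $n\ge4$, and proved that $\mu$ is bounded on the lowest two-sided cell of each affine Weyl group (see [SX]). In [GLTV], Goertzen, Lacabanne, Tubbenhauer and Vaz showed that the values for $S_n$ grow exponentially with $n$. In these unboundedness results the rank tends to infinity. On a fixed group, Lusztig showed in [L2] that the $W$-graph of type $\tilde B_2$ is not locally finite. In [Wa], Wang computed $\mu$ for most pairs of cells of that group and obtained values at most 3. Barkley and Gaetz proved that the coefficient of $q$ in $P_{x,y}$ is unbounded on infinite irreducible non-affine groups (see [BG]), but this gives no large leading coefficients.

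In this paper $W$ is fixed and the length of $y$ grows. The main results are the following:

(1) For large classes of Coxeter groups, $\mu(x,y)$ grows exponentially with $l(y)$ for some fixed $x$ (see Theorem 2.2 and Corollary 2.3). No faster order of growth is possible. We know of no earlier example of this behaviour.

(2) In an arbitrary Coxeter group, a family of coefficients $\mu(x,y)$ with $\ba(x)=2$ and $\ba(y)=1$ consists of products of structure constants of asymptotic rings (see Theorem 4.2). In type $\tilde B_2$ this reduces to the values $\mu(rt,w)=1$ of [Wa, Theorem 8.2]. In other groups it gives Fibonacci numbers and tensor product multiplicities for $SO(3)$.

(3) The matrices of the generators on one left cell module can have exponentially large entries (see Theorem 8.1).

We do not obtain a classification of all groups with exponential growth. Remark 8.2 lists what is left open.

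\section{Preliminaries}

\subsection{Basic definitions and conventions}
Let $(W,S)$ be a Coxeter system of finite rank, with neutral element $e$. Let $m(\sigma,\tau)$ be the order of $\sigma\tau$ for $\sigma,\tau\in S$. Distinct generators are \emph{joined} by a \emph{bond} if their \emph{label} $m(\sigma,\tau)$ is at least 3. The value $\infty$ is allowed. Two subsets of $S$ \emph{commute} if they are disjoint and no bond joins them.

The Hecke algebra $\cH$ over $\mathbb Z[v,v^{-1}]$, $q=v^2$, has the basis $\tT_w=v^{-l(w)}T_w$, with $\tT_\sigma^2=1+(v-v^{-1})\tT_\sigma$. The element $C_w=\sum_xv^{l(x)-l(w)}P_{x,w}(v^2)\tT_x$ is the unique bar-invariant element of $\tT_w+\sum_x v^{-1}\mathbb Z[v^{-1}]\tT_x$, and $\mu(x,w)$ is its coefficient of $v^{-1}\tT_x$. Set $\tm(x,w)=\mu(x,w)+\mu(w,x)$ and extend $\tm$ bilinearly to $\mathbb ZW$. Degrees are degrees in $v$. The left descent set of $w$ is $\cL(w)$.

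The coefficients of $P_{x,w}$ are non-negative by [EW], and they can be computed in any standard parabolic subgroup containing $x$ and $w$. We recall four facts. For (a) and (b) see [KL].

\smallskip\noindent(a) If $x<w$ and $\sigma\in\cL(w)\setminus\cL(x)$, then $\mu(x,w)$ is 1 if $w=\sigma x$ and 0 otherwise. The same holds for right descents.

\smallskip\noindent(b) $C_\sigma C_w=(v+v^{-1})C_w$ if $\sigma w<w$. Otherwise $C_\sigma C_w=\sum_{\sigma z<z}\tm(z,w)C_z$.

\smallskip\noindent(c) (Tits) If no word obtained from a given word by braid moves has two equal adjacent letters, then the word is reduced, and these words are all the reduced expressions of the element.

\smallskip\noindent(d) ([Ge, Proposition 3.3]) Let $K\subseteq S$. Write each $w\in W$ as $gx$ with $g\in W_K$ and $x$ minimal in $W_Kx$, and call $g$ the \emph{$K$-part} of $w$. For an element $hy$ written in this way,
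$$C_{hy}=C_h\tT_y+\sum_{x<y,\ g\le_Rh}p^*_{gx,hy}\,C_g\tT_x,\qquad p^*_{gx,hy}\in v^{-1}\mathbb Z[v^{-1}],$$
where $\le_R$ is taken in $W_K$. Consequently $\mu(gy,hy)=\mu(g,h)$, and for $x<y$ the number $\mu(gx,hy)$ is the coefficient of $v^{-1}$ in $p^*_{gx,hy}$.

\subsection{The asymptotic ring}
Lusztig's $\ba$-function is bounded by [CH], so the properties P1--P15 hold for $W$ and its standard parabolic subgroups (see [L3, Chapters 14, 15, 18]). The coefficient of $C_h$ in $C_fC_g$ has degree at most $\ba(h)$. Let $\gamma(f,g;h)\in\mathbb N$ be its coefficient of $v^{\ba(h)}$. The asymptotic ring $J$ has a basis $j_w$ with $j_fj_g=\sum_h\gamma(f,g;h)j_h$. We write $[j_h]\theta$ for the coefficient of $j_h$ in $\theta\in J$.

\smallskip\noindent(a) We have $\gamma(f,g;h)=\gamma(f^{-1},h;g)$. If this number is non-zero, then $h\sim_Rf$ and $h\sim_Lg$. The map $j_w\mapsto j_{w^{-1}}$ is an anti-automorphism.

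\smallskip\noindent(b) If $g\le_{LR}h$, then $\ba(g)\ge\ba(h)$. If $g\le_Rh$ and $\ba(g)=\ba(h)$, then $g\sim_Rh$, and hence $\cL(g)=\cL(h)$.

\smallskip\noindent(c) If $d$ is a distinguished involution and $g\sim_Ld$, then $j_gj_d=j_g$ and $[j_d]j_{g^{-1}}j_g=1$.

\smallskip
A non-empty word is \emph{rigid} if adjacent letters are joined and it has no alternating factor $\sigma\tau\sigma\cdots$ of length $m(\sigma,\tau)$. We identify rigid words with the elements they represent. These are the elements of $\ba$-value 1. Such an element lies in the right cell of its first letter and the left cell of its last letter (see [L4, Xu]). A \emph{loop at $s$} is a rigid word that begins and ends with $s$; this includes $s$ itself. The loops at $s$ span a ring with unit $j_s$. We use the following rules from [Xu].

\smallskip\noindent(d) Let $f,g$ be rigid words of lengths $i,k$ in two letters with label $m$. Then $j_fj_g=0$ unless $g$ begins with the last letter of $f$. In that case $j_fj_g=\sum j_h$, where $h$ runs over the alternating words that have the same first letter as $f$ and length
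$$|i-k|+1,\ |i-k|+3,\ \ldots,\ \min(i+k-1,\,2m-i-k-1).$$

\noindent(e) If $f_1,\dots,f_n$ are the successive maximal alternating factors of a rigid word $g$, then $j_g=j_{f_1}\cdots j_{f_n}$.

\head{Lemma 1.1} Let $d$ be a distinguished involution and $g\sim_Rd$. If $j_gj_{g^{-1}}\ne j_d$, then $[j_d](j_gj_{g^{-1}})^k\ge2^{k-1}$ for $k\ge1$.

\head{Proof.} Write $j_gj_{g^{-1}}=j_d+\theta$. The element $\theta\neq0$ has non-negative coefficients and is fixed by the anti-automorphism, and $j_d\theta=\theta j_d=\theta$. By (c), $[j_d]\theta^2\ge1$. So $[j_d]\theta^{i}\geq1$ for every even $i>0$, and the binomial formula gives the claim.\done

\section{The growth of $\mu$}
If $\sigma_1\cdots\sigma_n$ is a reduced expression of $y$, then $C_{\sigma_1}\cdots C_{\sigma_n}-C_y$ is a non-negative combination of the $C_z$. Setting $v=1$ shows that $\mu(x,y)\le2^{l(y)}$.

\head{Definition 2.1} We say that $\mu$ \emph{grows exponentially} on $W$ if there are $x\in W$ and $c>1$ such that $\mu(x,y)\ge c^{\,l(y)}$ for infinitely many $y\in W$.

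\medskip This property passes from a standard parabolic subgroup to $W$.

\head{Theorem 2.2} The function $\mu$ grows exponentially on $W$ in each of the following cases.

(i) There are distinct $t,s,u,r\in S$ such that $m(t,s)\ge5$, $m(s,u)\ge3$, $m(u,r)\ge4$, and $r$ commutes with $s$ and $t$.

(ii) $W$ is irreducible and $S$ has commuting connected subsets $I,I'$ as follows. The graph of $I$ contains a bond with label at least 5, or a cycle through a bond with label at least 4. The graph of $I'$ contains a cycle, or a bond with label at least 4.

(iii) The Coxeter graph consists of two 4-cycles with one common vertex, and all its bonds have label 3.

(iv) All labels are at least 4, there is a finite label, the largest finite label $m$ is at least 5, and $|S|\ge5m+7$.

\head{Corollary 2.3} (i) Let $W$ be irreducible and right-angled. If $W$ is not a free product of finite groups, then $\mu$ grows exponentially on $W$.

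(ii) Choose the labels of a Coxeter matrix of rank $n$ independently from a fixed distribution on $\{2,3,\dots,\infty\}$. Suppose that its support contains 2 and one other value, or contains a finite value at least 5. Then the probability that $\mu$ grows exponentially tends to 1 as $n\to\infty$.

\medskip The proofs are completed in Section 7.

\section{Linear relations for $\mu$}
Fix $K\subseteq S$. The asymptotic ring of $W_K$ acts on $\mathbb ZW$ through the $K$-part:
$$j_f\circ(gx)=\sum_{h\in W_K}\gamma(f,g;h)\,hx .$$
The following tool is a short consequence of Geck's formula 1.1(d). For dihedral $K$ it goes back to [KL, Theorem 4.2] and [L1, (10.4.2)], and for type $D_4$ see [Ga]. Green and Xu use the dihedral relations to study elements of $\ba$-value 2 in [GX].

\head{Lemma 3.1} Let $f\in W_K$. Suppose that $w,w'$ lie in different cosets $W_Kw\neq W_Kw'$ and that their $K$-parts have the same $\ba$-value in $W_K$. Then
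$$\tm(j_f\circ w,\,w')=\tm(w,\,j_{f^{-1}}\circ w').\eqno(*)$$

\noindent{\bf Proof.} Let $n$ be the common $\ba$-value, and let $x\ne y$ be the minimal elements of the two cosets. If they are incomparable, both sides vanish. The statement is symmetric in $w,w'$, so we may assume $x<y$.

Let $\cH_K^{\ge n}$ and $\cH_K^{>n}$ be the ideals of $\cH_K$ spanned by the $C_g$ with $\ba(g)\ge n$ and $\ba(g)>n$, and let $M$ be their quotient. Let $\pi:\cH\to\cH_K$ be the $\cH_K$-linear map taking the coefficient of $\tT_x$. By 1.1(d) and 1.2(b) we may define a linear map $\Lambda:M\to M$ by
$$\Lambda(C_h)=\pi(C_{hy})=\sum_gp^*_{gx,hy}C_g\qquad(\ba(h)=n).$$

We claim that $\Lambda(C_\sigma C_h)=C_\sigma\Lambda(C_h)$ for $\sigma\in K$. This is clear if $\sigma h<h$. If $\sigma h>h$, expand $C_\sigma C_{hy}$ by 1.1(b). The terms from the coset $W_Ky$ match those of $C_\sigma C_h$. Any other term $C_{gx'}$ has $g\le_Rh$ by 1.1(d), and $\sigma\in\cL(g)\setminus\cL(h)$. Hence $\ba(g)>n$, and $\pi(C_{gx'})\in\cH_K^{>n}$. This proves the claim.

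So $\Lambda$ commutes with $C_f$. The entries of $\Lambda$ have degree at most $-1$, and those of $C_f$ have degree at most $n$. Comparing coefficients of $v^{n-1}$ gives
$$\sum_{h'}\gamma(f,h;h')\,\mu(gx,h'y)=\sum_{g'}\gamma(f,g';g)\,\mu(g'x,hy).$$
By 1.2(a) this is the required identity.\done

\head{Corollary 3.2} Let $K=\{\sigma,\tau\}$ be a bond and let $f\in W_K$ be rigid. Suppose that the $K$-parts of $w$ and $w'$ are rigid, and begin with the last and the first letter of $f$ respectively. Then $(*)$ holds.

\head{Proof.} It remains to treat $w=gx$, $w'=hx$ in one coset. Put $\kappa=j_{\sigma\tau}+j_{\tau\sigma}$. For rigid $g',h'\in W_K$ with the same first letter, 1.2(d) gives $\tm(g',h')=[j_{h'}]j_{g'}\kappa$. So both sides of $(*)$ equal $[j_h]j_fj_g\kappa$.\done

\section{Computing $\mu(x,y)$ for $\ba(x)=2$ and $\ba(y)=1$}
In this section $I,I'$ are commuting subsets of $S$, and $s\in I$, $s'\in I'$. The symbols $z$ and $z'$ denote loops at $s$ in $W_I$ and at $s'$ in $W_{I'}$.

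\head{Lemma 4.1} Let $p=p_1\cdots p_k$ be a word with $k\ge2$ and $p_k\notin I\cup I'$, such that $ps$ and $ps'$ are rigid. Let $y$ be a rigid word that begins with $p_1$ but not with $p_1p_2$. Then $\tm(pzz',y)=0$.

\head{Proof.} Put $x=pzz'$. Consider $p$ followed by any shuffle of $z$ and $z'$. An alternating factor in two joined letters is a factor of $ps$, $ps'$, $z$ or $z'$. So by 1.1(c) these words are all the reduced expressions of $x$. In particular $l(x)\ge4$, and $s,s'$ are right descents of $x$.

We use induction on $l(y)$. If $l(y)=1$, apply 1.1(a) on the right. Otherwise let $f$ be the longest alternating prefix of $y$ and $K$ its pair of letters. Let $y^-$ be the suffix of $y$ that starts at the last letter of $f$. Then $y=j_f\circ y^-$. Since $p_2\notin K$, the $K$-part of $x$ is $p_1$. By Corollary 3.2,
$$\tm(x,y)=\tm(p'zz',y^-),\qquad p'=f^{-1}p_2\cdots p_k .$$
The words $p's$ and $p's'$ are rigid because $p_2\notin K$. The second letter of $p'$ lies in $K$, and that of $y^-$, if there is one, does not. So the induction hypothesis applies.\done

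\head{Theorem 4.2} Let $y=g_0u_1g_1u_2\cdots u_ng_n$ be a rigid word, where $n\ge0$ and $u_i\in S\setminus(I\cup I')$. Suppose that the $g_i$ are alternately loops at $s$ in $W_I$ and loops at $s'$ in $W_{I'}$. Then
$$\tm(zz',y)=\Bigl([j_z]\prod_{g_i\in W_I}j_{g_i}\Bigr)\Bigl([j_{z'}]\prod_{g_i\in W_{I'}}j_{g_i}\Bigr).$$
The products are taken in increasing order of $i$, and an empty product is $j_s$ or $j_{s'}$ respectively.

\head{Proof.} We use induction on $n$. By symmetry we may assume $g_0\in W_I$. If $n=0$, then $s'\in\cL(zz')\setminus\cL(y)$ and $zz'\not\le y$. By 1.1(a) the left side is 1 if $zz'=s'g_0$ and 0 otherwise, as required.

Let $n\ge1$, $u=u_1$ and $y'=g_1u_2\cdots g_n$. Note that $u$ is joined to $s$ and to $s'$. Lemma 3.1 with $K=I$ gives
$$\tm(zz',y)=\sum_{z_1}\gamma(g_0,z_1;z)\,\tm(z_1z',suy'),$$
where $z_1$ runs over the loops at $s$ in $W_I$. It is therefore enough to prove
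$$\tm(x,suy')=\tm(x,y')\quad\text{for every }x=zz'.\eqno(1)$$

For $K=\{s,u\}$ we have $suy'=j_{su}\circ(uy')$ and $j_{us}\circ x=ux$. So Corollary 3.2 gives
$$\tm(x,suy')=\tm(ux,uy').\eqno(2)$$
Now take $K=\{u,s'\}$, with label $m$. The $K$-part of $ux$ is $us'$.

Suppose first that $y'$ does not begin with $s'u$. Then $uy'=j_{us'}\circ y'$. By 1.2(d), $j_{s'u}\circ(ux)$ is $x$ if $m=3$ and is $x+s'ux$ if $m\ge4$. In the latter case $\tm(s'ux,y')=0$ by Lemma 4.1. Hence $\tm(ux,uy')=\tm(x,y')$.

Suppose next that $y'=s'uy''$. Then $m\ge4$, the word $y''$ begins with $s$, and $uy'=j_{us'u}\circ(uy'')$. By 1.2(d), $j_{us'u}\circ(ux)$ is $ux$ if $m=4$ and is $ux+us'ux$ if $m\ge5$. In the latter case $\tm(us'ux,uy'')=0$ by Lemma 4.1. Hence $\tm(ux,uy')=\tm(ux,uy'')$. By (2) with $s$ and $s'$ exchanged, this equals $\tm(x,s'uy'')=\tm(x,y')$.

In both cases (1) follows from (2).\done

Let $F_0=0$, $F_1=1$, $F_2=1,\dots$ be the Fibonacci numbers.

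\head{Corollary 4.3} Let $t,s,u,r$ be as in Theorem 2.2(i), and put $y_n=sts\,(uru\,sts)^{n-1}$. For $n\ge2$ and every loop $z$ at $s$ in $\langle s,t\rangle$,
$$\mu(zr,y_n)=[j_z]\,j_{sts}^{\,n}.$$
In particular $\mu(sr,y_n)\ge F_{n-1}$ and $\mu(stsr,y_n)\ge F_n$, with equality if $m(s,t)=5$.

\head{Proof.} The word $y_n$ is rigid, and $y_n\not\le zr$ because it contains $u$. Apply Theorem 4.2 with $I=\{s,t\}$ and $I'=\{r\}$. By 1.2(d), $j_{sts}^2=j_s+j_{sts}$ if $m(s,t)=5$. For larger labels there is one further term, $j_{ststs}$.\done

\head{Remark 4.4} The path $t,s,u,r$ with labels $5,3,4$ defines the symmetry group $[5,3,4]$ of the tiling of hyperbolic 3-space by right-angled dodecahedra. In that group
$$P_{stsr,\,y_n}(q)=F_n\,q^{3n-4}+\text{lower degree terms}\qquad(n\ge2).$$
If $m(s,t)=\infty$, then 1.2(d) is the Clebsch--Gordan rule. Taking arbitrary loops at $s$ in Theorem 4.2 shows that every multiplicity in a tensor product of irreducible representations of $SO(3)$ is a value of $\mu$ on one group of rank 4.

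\section{Computing $\mu(x,y)$ for a simply laced group}
Let $W$ be the group in Theorem 2.2(iii). Write its cycles as $(s_1,s_2,s_3,s_4)$ and $(s_1,u,r,u')$. Put $I=\{s_1,s_2,s_3,s_4\}$ and
$$d=s_1s_3,\qquad g=ds_2s_4d,\qquad g'=ds_2s_4g .$$
The group $W_I$ has type $\tilde A_3$. Its two-sided cells have $\ba$-values $0,1,2,3,6$, and the last two contain $s_1s_2s_1$ and the longest element of $S_4$ (see [Sh]). Its fully commutative elements form a union of two-sided cells (see [Gr]). The elements $d,g,g'$ are fully commutative and not rigid, so they have $\ba$-value 2. Thus $g=g^{-1}$ lies in the left and the right cell of the distinguished involution $d$.

By the mirror image of 1.1(d), $C_g$ is $\tT_{ds_2s_4}C_d$ plus a combination of terms $\tT_wC_d$ with $l(w)<4$. Also $C_dC_g=(v+v^{-1})^2C_g$. So the coefficient of $C_{g'}$ in $C_g^2$ is $(v+v^{-1})^2$, and $j_g^2\ne j_d$.

\head{Proposition 5.1} Put $y_n=s_3(s_1s_2s_4s_1s_3u'ru)^{n-1}s_1s_2s_4s_1s_3$. For $n\geq1$ and $z\sim_Rd$ in $W_I$ we have $\tm(zr,y_n)=[j_z]j_g^{\,n}$. In particular $\mu(dr,y_{2k})\ge2^{k-1}$.

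\head{Proof.} In the given word, two successive occurrences of a letter are separated by at least two letters joined to it. So the word is reduced, and its reduced expressions differ only by commutations. The descent sets used below can therefore be read off from it.

We have $y_1=g$, so the case $n=1$ follows from 1.1(a). Put $x=zr$, and note that $s_1,r\in\cL(x)$. Apply Corollary 3.2 to the bonds $\{s_1,u\}$, $\{u,r\}$, $\{r,u'\}$, $\{u',s_1\}$ in turn. All four have label 3, so these steps are star operations. We get
\begin{align*}
\tm(x,y_n)&=\tm(ux,uy_n)=\tm(x,ruy_n)\\
&=\tm(u'x,u'ruy_n)=\tm(x,s_1u'ruy_n).
\end{align*}
The element $s_1u'ruy_n=d\cdot u'ru(s_3y_n)$ has $I$-part $d$, and $y_{n+1}=g\cdot u'ru(s_3y_n)$. Hence $y_{n+1}=j_g\circ(s_1u'ruy_n)$. Lemma 3.1 with $K=I$ gives
$$\tm(zr,y_{n+1})=\sum_{z_1\sim_Rd}\gamma(g,z_1;z)\,\tm(z_1r,y_n).$$
The formula follows by induction, and the bound follows from Lemma 1.1.\done

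\section{Computing $\mu(x,y)$ when no two generators commute}
Let $W$ and $m$ be as in Theorem 2.2(iv). Choose $I=\{s,t\}$ with label $m$, and let $w_I$ be the longest element of $W_I$. The method of the preceding sections needs commuting generators, so here we construct the elements $C_y$ directly. As in [GLTV], we repeat a block which already contains its own correction term. We use the following theorem of Xi.

\smallskip\noindent(a) ([Xi]) If no two distinct generators commute, then the coefficients of $\tT_x\tT_y$ have degree at most the maximal length of an element of a finite standard parabolic subgroup. Here this maximum is $m$.

\smallskip
Let $a_1,a_2,a_3$ be the consecutive factors, of lengths $3,m-3,3$, of the alternating word $stst\cdots$ of length $m+3$. Choose generators $u_i,u_i'$ and words $b_i$ of length $m-1$ in $S\setminus I$, depending only on $i$ modulo 5, so that the $5(m+1)$ letters involved are distinct. We call these letters \emph{separators}. Put
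$$y_n=(a_1u_1a_2u_1'a_3)\,b_1\,(a_1u_2a_2u_2'a_3)\,b_2\cdots b_{n-1}\,(a_1u_na_2u_n'a_3).$$

\head{Proposition 6.1} We have $\mu(w_I,y_n)\ge3^n$.

\head{Proof.} Write $[k]=(v^k-v^{-k})/(v-v^{-1})$ and $A_i=C_{a_i}$. Let $D_i$ be the product of the $C_u$ over the letters $u$ of $b_i$, in order. Set
$$G_i=A_1C_{u_i}A_2C_{u_i'}A_3-[2]C_{w_I},\qquad X=G_1D_1G_2\cdots D_{n-1}G_n .$$
The element $X$ is bar-invariant. We first show that $X=C_{y_n}$.

(1) \emph{Estimates in $\cH_I$.} Let $\epsilon:\cH_I\to\mathbb Z[v,v^{-1}]$ be the homomorphism with $\tT_s,\tT_t\mapsto v$. For $g\ne e$ in $W_I$ we have $\epsilon(C_g)=[2][l(g)]$, of degree $l(g)$. For
$$Y=\sum_{g\ne e,w_I}\alpha_gC_g+\kappa C_{w_I}$$
put $\delta(Y)=\max\deg\alpha_g$ and $\eta(Y)=\deg\epsilon(Y)$. Then $\deg\kappa\le\max(\eta(Y)-m,\delta(Y)-1)$. The coefficient of $\tT_g$ in $Y$ has degree at most $\max(\delta(Y),\deg\kappa-m+l(g))$. Moreover $\delta(YY')\le\delta(Y)+\delta(Y')+1$.

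Substituting $C_u=\tT_u+v^{-1}$ gives
$$G_i=A_1\tT_{u_i}A_2\tT_{u_i'}A_3+A_1\tT_{u_i}B_{23}+B_{12}\tT_{u_i'}A_3+B,$$
where $B_{12}=v^{-1}A_1A_2$, $B_{23}=v^{-1}A_2A_3$ and $B=v^{-2}A_1A_2A_3-[2]C_{w_I}$. Since $j_{a_1}j_{a_2}=j_{a_2}j_{a_3}=0$, each of these three elements has $\delta\le-1$. Each has $\eta=m-1$. For $B$ this holds because
\begin{align*}
\epsilon(B)&=v^{-2}[2]^3[3]^2[m-3]-[2]^2[m]\\
&=(v^{m+1}+6v^{m-1}+\cdots)-(v^{m+1}+3v^{m-1}+\cdots)=3v^{m-1}+\cdots .
\end{align*}
We call $A_1,A_2,A_3,B_{12},B_{23},B$ the \emph{pieces}. Every piece has $\delta\le0$ and $\eta\le m-1$.

(2) \emph{The terms of $X$.} Expand $X$ according to the set of positions of separators at which $\tT_u$ is retained. A term has the form
$$Y_0\tT_{\sigma_1}Y_1\cdots\tT_{\sigma_k}Y_k,$$
where $\sigma_1,\dots,\sigma_k$ are the retained separators. Each $Y_i$ is either $v^{-c}$, or $v^{-c}v^{-(l-1)(m-1)}$ times a product of $l$ pieces. Here $c\ge0$, and $l-1$ is the number of words $b_h$ omitted entirely within $Y_i$. In the second case
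$$\eta(Y_i)\le m-1-c,\qquad \delta(Y_i)\le-(l-1)(m-2)-c .$$
If a separator is omitted within $Y_i$, then either $Y_i=v^{-c}$ with $c\geq1$, or $\delta(Y_i)\le-1$. By (1), all its coefficients in the basis $\tT_g$ then have degree at most $-1$. If no separator is omitted within $Y_i$, it is $1$ or one of $A_1,A_2,A_3$.

Call $Y_i$ \emph{long} if $l\ge3$. Then $\delta(Y_i)\le-2(m-2)\le-m-1$, and by (1) its coefficient of $\tT_e$ has degree at most $-m-1$.

Suppose moreover that $\sigma_i=\sigma_{i+1}$. We claim that $\eta(Y_i)\le3$. If this letter occurs in some $b_h$, then $c=m-2$ and $\eta(Y_i)\le1$. Otherwise the first and last pieces of $Y_i$ are $B_{23},A_1$ or $A_3,B_{12}$, and $\eta(Y_i)=3$. Since $m\ge5$, we get $\deg\kappa\le-2$. So in this case the coefficients of $\tT_s$ and $\tT_t$ also have degree at most $-m-1$.

(3) \emph{The equality $X=C_{y_n}$.} Expand each $Y_i$ in the basis $\tT_{g_i}$, and consider a resulting word $g_0\sigma_1g_1\cdots\sigma_kg_k$. Call an index $0<i<k$ \emph{bad} if $Y_i$ is long and either $g_i=e$, or $l(g_i)=1$ and $\sigma_i=\sigma_{i+1}$. Cut the word just before $\sigma_{i+1}$ for each bad $i$.

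No segment has a factor $uu$ or $u\tau u$ with $u$ a separator and $\tau\in S$. Indeed, between two occurrences of $u$ in $y_n$ lie at least four whole words $b_h$. So a factor $uu$, or $u\tau u$ with $\tau\in I$, gives a bad index. If $\tau$ is a separator, at least three of these $b_h$ are omitted entirely. Then one of the two intervening $Y_i$ is long and has $g_i=e$, which again gives a bad index.

All labels are at least 4, so the only braid moves possible in a segment take place inside the $g_i$. By 1.1(c), each segment is reduced. In particular the word defining $y_n$ is reduced.

Let $\beta$ be the number of bad indices. By (a), the product of the $\beta+1$ segments has coefficients of degree at most $\beta m$. By (2), the scalar in front of it has degree at most $-\beta(m+1)$. So the total degree is negative if $\beta\ge1$. If $\beta=0$, the word is reduced, and its scalar has negative degree unless it is the full word $y_n$, whose scalar is 1. Hence $X\in\tT_{y_n}+\sum_xv^{-1}\mathbb Z[v^{-1}]\tT_x$, and $X=C_{y_n}$.

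(4) \emph{The leading coefficient.} Call a Laurent polynomial positive if it is zero or its highest coefficient is positive. The structure constants of the basis $\tT_w$ are positive in this sense. So are the coefficients of the pieces; for $B$ this follows because $B$ is the component of $C_{y_1}$ in $\cH_I$. Thus all terms in (2) have positive coefficients.

It follows that $\mu(w_I,y_n)$ is at least the coefficient of $v^{-1}\tT_{w_I}$ in the single term $Y=v^{-(n-1)(m-1)}B^n$. Here $\delta(Y)\le-1$ and $\epsilon(Y)=3^nv^{m-1}+\cdots$. Hence its coefficient of $\tT_{w_I}$ is $\kappa=3^nv^{-1}+\cdots$.\done

\section{The proofs of Theorem 2.2 and Corollary 2.3}
In Corollary 4.3 and Propositions 5.1 and 6.1, the length of $y_n$ is linear in $n$. This proves cases (i), (iii) and (iv) of the theorem.

For (ii), shrink $I$ to the given bond or cycle. Consider the graph on the generators outside $I$ which commute with $I$, and enlarge $I'$ to a connected component of this graph. Since $W$ is irreducible, some $u\notin I'$ is joined to a vertex $s'\in I'$. Then $u\notin I$, and $u$ is joined to some $s\in I$.

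If $I=\{s,t\}$ is a bond, put $g=sts$. If $I$ is a cycle, let $g$ be the loop at $s$ going once around it. In either case $g$ has a maximal alternating factor whose length is at least 2 and at most its label minus 2. By 1.2(d) and 1.2(e), $j_gj_{g^{-1}}\ne j_s$.

There is also a loop $h\ne s'$ at $s'$ in $W_{I'}$. To construct it, follow a shortest path from $s'$ to the given cycle or bond. Go once around the cycle, or across the bond and back. Then return along the same path.

The word
$$y_k=(g\,u\,h\,u\,g^{-1}u\,h^{-1}u)^k\,g$$
is rigid, since its alternating factors containing $u$ have length at most 2. By Theorem 4.2 and Lemma 1.1,
$$\mu(gs',y_k)=\bigl([j_g](j_gj_{g^{-1}})^kj_g\bigr)\bigl([j_{s'}](j_hj_{h^{-1}})^k\bigr)\ge2^{k-1}.$$
This proves (ii).

We turn to Corollary 2.3(i). If commutation were a transitive relation on $S$, then $W$ would be a free product of finite groups. So there are a bond $\{s,t\}$ and a generator $r$ commuting with both its ends. Choose such an $r$ as close to $\{s,t\}$ as possible. The next vertex $u$ on a shortest path from $r$ to $\{s,t\}$ is joined to one of the ends, say $s$. All bonds have label $\infty$, so Theorem 2.2(i) applies.

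For Corollary 2.3(ii), we first find a Coxeter matrix of positive probability on which $\mu$ grows exponentially. If 2 and 3 are in the support, use Theorem 2.2(iii). If 2 and some $m\ge4$ are in the support, take two triangles connected by a path with two bonds, give all bonds the label $m$, and use Theorem 2.2(ii). If a finite $m\ge5$ is in the support, take the complete graph on $5m+7$ vertices with all labels $m$, and use Theorem 2.2(iv).

Let $k$ be the rank of this matrix and $\rho>0$ its probability. Among $\lfloor n/k\rfloor$ disjoint sets of $k$ generators, the probability that none carries it is $(1-\rho)^{\lfloor n/k\rfloor}$. This tends to 0.\done

\section{Computing $\mu(x,y)$ inside one left cell}
In the examples above, $x$ and $y$ lie in different two-sided cells. A small change puts them in the same left cell. By the proof of Corollary 2.3(i), the next theorem applies to all the right-angled groups considered there.

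\head{Theorem 8.1} Let $t,s,u,r$ be as in Theorem 2.2(i), and assume $m(s,u)\ge4$. Put
$$x=srusr,\qquad w_n=sts\,(uru\,sts)^{n-1}usr\qquad(n\ge2).$$
Then $x$ and all $w_n$ lie in the left cell of $sr$. The coefficient of $C_x$ in $C_rC_{w_n}$ is $\mu(x,w_n)$, and $\mu(x,w_n)\ge F_{n-1}$.

\head{Proof.} Define $w_1$ by the same formula. For a loop $z$ at $s$ in $\langle s,t\rangle$, put $x_z=zrusr$. By 1.1(c), the words for $w_n$, $x_z$ and $rux$ are reduced. Their only braid moves are commutations of $r$ with $s$ or $t$. This determines all the descent sets and $K$-parts used below.

Apply Corollary 3.2 to $\{s,u\}$, $\{u,r\}$ and $\{s,u\}$ in turn, and discard non-negative terms. We get
$$\tm(x_z,suruw_n)=\tm(ux_z,uruw_n)\ge\tm(ux_z,uw_n)\ge\tm(x_z,w_n).$$
For $K=\{s,t\}$ we have $w_{n+1}=j_{sts}\circ(suruw_n)$. Therefore
$$\tm(x_z,w_{n+1})\ge\sum_{z_1}\gamma(sts,z_1;z)\,\tm(x_{z_1},w_n).$$
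Since $x_{sts}=rw_1$, we have $\tm(x_{sts},w_1)=1$. By induction, $\tm(x_z,w_n)\ge[j_z]j_{sts}^{\,n}$. Taking $z=s$ gives $\mu(x,w_n)\ge F_{n-1}$. As $r\in\cL(x)\setminus\cL(w_n)$, this number is the coefficient of $C_x$ in $C_rC_{w_n}$.

It remains to locate the cells. Two elements $w$ and $\sigma w$ with incomparable left descent sets lie in one left cell. Adding one letter at a time gives $w_n\sim_Lsr$ and $x\sim_Lux\sim_Lrux$. Also $x\le_Lsr$. For $K=\{u,r\}$ we have $rux=j_{rur}\circ x$, so Corollary 3.2 gives
$$\tm(sr,rux)=\tm(rusr,x)=1 .$$
Since $s\in\cL(sr)\setminus\cL(rux)$, we get $sr\le_Lrux$. Thus $x\sim_Lsr$.\done

\head{Remark 8.2} The conditions of Theorem 2.2 are sufficient, and we do not claim that they are necessary. They do not cover affine Weyl groups, groups of rank 3, or simply laced trees such as $E_{10}$. Corollary 2.3(ii) says nothing about distributions supported on $\{3,4,\infty\}$. We do not determine the growth of $\mu$ in these cases.

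\end{document}
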